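# The engulfing problem for 3–manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract** We determine the profinite closure of every finitely generated subgroup of a finitely generated 3–manifold group. The closure need not be finitely generated, but it is produced by four elementary rules, and membership in it is decidable. Thus one can decide whether a map from a finite complex to a compact 3–manifold factors through a proper finite cover. For closed aspherical 3–manifolds we also characterise, by affine actions on the line, the maps which factor through infinitely many finite covers.

**AMS Classification** 20E26; 20F10, 57M05, 57M10

**Keywords** Engulfing, profinite closure, subgroup separability, 3–manifolds, decision problems

## 1 Introduction

**Definition** The **closure** $\overline H$ of a subgroup $H<G$ is the set of elements lying in every finite index subgroup which contains $H$. One calls $H$ **separable** when $\overline H=H$ and **engulfed** when $\overline H\ne G$. A group is **LERF** when all its finitely generated subgroups are separable.

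Let $f\colon X\to M$ be a map from a connected complex to a 3–manifold, and let $H=f_*\pi_1(X)$. The finite index subgroups containing $H$ correspond to the based finite covers through which $f$ factors. Scott [23] used separability to turn immersed surfaces into embedded ones, and Long [15] proposed engulfing as a first step towards separability. Shalen considered an intermediate condition, that a surface subgroup should lie in infinitely many finite index subgroups, and showed that it makes an aspherical 3–manifold virtually Haken (see [19]).

Hyperbolic 3–manifold groups are now known to be LERF, by the work of Agol and Wise [2, 25]. In the presence of essential tori the situation is different. Non-separable subgroups were found by Burns, Karrass and Solitar [8] and by Rubinstein and Wang [22], and Niblo and Wise [20] turned both examples into proper subgroups which are not even engulfed. Liu [14], for surface subgroups, and Sun [24], for all finitely generated subgroups, then proved that the only obstruction to separability is a character called spirality. This says when $\overline H=H$. When equality fails it does not say how large $\overline H$ is, and two problems remain.

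**The engulfing problem** *Decide whether a given finitely generated subgroup $H$ of a 3–manifold group is engulfed.*

**The closure problem** *Describe $\overline H$, and decide whether a given element belongs to it.*

In this paper we solve both problems for all finitely generated 3–manifold groups. In a finite permutation group an element can be raised to a profinite exponent. We list four rules obeyed by such powers, and prove in Theorem 1 that $g\in\overline H$ exactly when these rules force $g$ to fix every point fixed by $H$. Theorem 2 is the resulting algorithm. In Theorem 3 we treat Shalen's condition for closed aspherical manifolds. It holds exactly when some finite index subgroup $K$ acts affinely on the line, with $H\cap K$ fixing a point and with some element acting as a non-trivial translation. This too is decidable.

Friedl and Wilton [12] solved the membership problem for finitely generated subgroups of 3–manifold groups. Their theorem does not apply to $\overline H$, which can be infinitely generated (Lemma 1). Nor is there an algorithm for general reasons. The fibre product in $F\times F$ attached to a finite presentation of a group $Q$ is engulfed exactly when $Q$ has a non-trivial finite quotient, and Bridson and Wilton [7] showed that this is undecidable. The nearest positive results that we know concern pro-$p$ closures in free groups [21] and surface groups [11].

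Several of our ideas have precedents. Actions with exponents are modelled on Lyndon's groups with exponents [17]. Proving decidability by adjoining computable profinite operations is the tameness method of Almeida and Steinberg [3]. Our fourth rule is a form of spirality, taken one prime at a time, and it abstracts the comparison of degrees in [20, Lemma 3]. Lemma 4 is a variant of the combination theorems of Baker and Cooper [5] and Martínez-Pedroza [18]. Covers are assembled from covers of the geometric pieces, as in [14, 24].

## 2 The example of Niblo and Wise

Groups act on sets on the right. Let $G=\langle a,b,t\mid [a,b],\ t^{-1}at=b\rangle$ be the 3–manifold group of [8], and let $J=\langle abb,t\rangle$. Niblo and Wise showed that $G=K\langle a\rangle$ for every finite index subgroup $K$ containing $J$ [20, Lemma 3]. The group $G$ acts transitively on $\mathbb Z[1/2]$ by
$$xa=x+1,\qquad xb=x-\tfrac12,\qquad xt=-\tfrac x2 .$$

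**Lemma 1** *The closure $\overline J$ is the stabiliser of $0$. It is not finitely generated.*

**Proof** Let $K\supset J$ have finite index $n$. Since $\langle a\rangle$ is transitive on $K\backslash G$, we may identify this set with $\mathbb Z/n$ so that $K$ is $0$ and $a$ adds $1$. As $b$ commutes with $a$, it adds some $c$, and $1+2c=0$ because $abb\in K$. So $n$ is odd and $c=-1/2$. From $t\in K$ and $a^kt=tb^k$ we see that $t$ multiplies by $-1/2$. Hence the sets $K\backslash G$ are precisely the reductions of $\mathbb Z[1/2]$ modulo odd integers, which proves the first statement.

Regard $G$ as an HNN extension of $\langle a,b\rangle$ over $\langle a\rangle$. The vertex group has infinitely many orbits on $\mathbb Z[1/2]$, each with stabiliser $\langle abb\rangle$, and the edge group acts freely. So $\overline J$ is a free product of infinitely many infinite cyclic groups. ∎

Every finite action in this example has cycles of odd length, so it admits the exponent $1/2$. This suggests adjoining such exponents from the start.

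## 3 The rules for exponents

The letter $\ell$ denotes a prime and $\nu_\ell$ the corresponding valuation. Let $A$ be the subring of $\widehat{\mathbb Z}=\prod_\ell\mathbb Z_\ell$ consisting of the sequences $\alpha$ whose entries are rational and, with finitely many exceptions, equal to a single number $\alpha_\infty$. This ring is countable and its operations are computable. Let $\varepsilon_\ell\in A$ have entry $1$ at $\ell$ and $0$ elsewhere.

For a finite set $S$ of primes, the sequences with no exceptions outside $S$ form a subring
$$A_S\cong\mathbb Z[1/S]\times\prod_{\ell\in S}\mathbb Z_{(\ell)} .$$
For every $n\geq1$ we have $A/nA=A_S/nA_S=\mathbb Z/n$.

**Definition** An **exponential $G$–set** is a $G$–set $\Omega$ together with permutations $g^\alpha$, for $g\in G$ and $\alpha\in A$, which are the usual powers when $\alpha\in\mathbb Z$ and which obey rules (E1)–(E4) below.

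**(E1)** We have $g^\alpha g^\beta=g^{\alpha+\beta}$ and $h^{-1}g^\alpha h=(h^{-1}gh)^\alpha$. If $g$ and $h$ commute in $G$, then $g^\alpha$ and $h^\beta$ commute and $(gh)^\alpha=g^\alpha h^\alpha$.

**(E2)** If $g$ and $h$ commute and $g^\alpha h^\beta$ fixes a point, then so does $g^{\alpha\lambda}h^{\beta\lambda}$ for every $\lambda\in A$.

**(E3)** Suppose that a finitely generated subgroup $N$ fixes $\omega$, that $\sigma$ normalises $N$, and that $n\in N$. Then $N$ fixes $\omega\sigma^\alpha$, and $\omega(n\sigma)^\alpha=\omega\sigma^\alpha$.

For the last rule let $\approx_\ell$ be the equivalence relation on $\Omega\times G$ generated by the following links:

- (a) $(\omega,g)\approx_\ell(\omega h,h^{-1}gh)$;
- (b) $(\omega,g)\approx_\ell(\omega h^\alpha,g)$, if $g$ and $h$ commute;
- (c) $(\omega,g)\approx_\ell(\omega,h)$, if $g$ and $h$ commute and $\omega g^{\varepsilon_\ell}=\omega h^{\varepsilon_\ell}$;
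- (d) $(\omega,\sigma)\approx_\ell(\omega,n\sigma)$, in the situation of (E3).

**(E4)** If $(\omega,g^j)\approx_\ell(\omega,g^k)$ for non-zero integers with $\nu_\ell(j)<\nu_\ell(k)$, then $g^{j\varepsilon_\ell}$ fixes $\omega$.

A link remains a link when both group elements are raised to the same integer power. By (E1) and (E2), if $P<G$ is isomorphic to $\mathbb Z^2$ then $P\otimes A$ acts on $\Omega$, and its point stabilisers are $A$–submodules.

For example, if $J$ fixes $\omega$ then $(\omega,b)\approx_2(\omega,a)\approx_2(\omega,b^{-2})$, so $b^{\varepsilon_2}$ fixes $\omega$. In a finite set this says that the $b$–cycle through $\omega$ has odd length.

**Lemma 2** *Every finite $G$–set $\Omega$ is exponential, with $g^\alpha=g^j$ for any integer $j\equiv\alpha$ modulo $|\Omega|!$.*

**Proof** Rules (E1)–(E3) hold for integer exponents. Attach to $(\omega,g)$ the $\ell$–part of the length of the $g$–cycle through $\omega$. This is the length of the $g^{\varepsilon_\ell}$–cycle through $\omega$, and each link preserves it. If it equals $\ell^r$, the hypothesis of (E4) gives
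$$\max(r-\nu_\ell(j),0)=\max(r-\nu_\ell(k),0).$$
Hence $r\le\nu_\ell(j)$, which is the conclusion. ∎

It is immediate from the rules that a product of exponential $G$–sets is exponential, and that an exponential $G$–set pulls back to an exponential $G_1$–set along any homomorphism $G_1\to G$.

Say that **the rules suffice for $G$** if, whenever a finitely generated subgroup $H$ fixes a point of an exponential $G$–set, $\overline H$ fixes it too.

We shall use $G$–sets given by generators and relations, the relations having the form $xg=x'$. Such a set has a finite presentation exactly when it has finitely many orbits and finitely generated stabilisers. If $G$ is LERF, then any finite subset of a finitely presented $G$–set injects into some finite quotient.

**Lemma 3** *The class of groups for which the rules suffice contains the LERF groups. It is closed under taking retracts, finite index overgroups and finite free products.*

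**Proof** The first statement is trivial. If $G$ is a retract of $G_1$, pull the exponential set back to $G_1$ and note that the closure of $H$ in $G$ lies in its closure in $G_1$. If $G_1$ has finite index in $G$, then $H\cap G_1$ is finitely generated and $\overline H=H\cdot\overline{H\cap G_1}$, where the last closure may be taken in $G_1$.

Let $G=G_1*G_2$, and suppose that $H$ fixes $\omega\in\Omega$ while $g$ does not. Write $g$ and the generators of $H$ as products of elements of the factors, and apply these products to $\omega$ one term at a time. We visit a finite set $X$ and obtain finitely many equations $xu=x'$ with $u$ in a factor.

Let $Y_i$ be the $G_i$–set generated by $X$ subject to the equations with $u\in G_i$. It maps to $\Omega$, and the closure of the stabiliser of any point fixes the image of that point. So $X$ injects into a finite quotient $\Phi_i$ of $Y_i$. Let $G_i$ act on $\Phi_1\cup_X\Phi_2$ by fixing the points outside $\Phi_i$. In this finite $G$–set $H$ fixes $\omega$ and $g$ does not. Hence $g\notin\overline H$. ∎

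## 4 The geometric pieces

We refer to [4] for standard consequences of geometrisation. A closed orientable irreducible 3–manifold which is geometric has LERF fundamental group. One which is not geometric has a finite cover $M$ whose JSJ decomposition is non-trivial and has only two kinds of piece: finite volume hyperbolic manifolds, and products $\Sigma\times S^1$ with $\chi(\Sigma)<0$. The groups of these pieces are LERF [25, 23].

In this section $M$ is such a manifold, and $G=\pi_1(M)$ is viewed as the fundamental group of a graph of groups. Each piece $V$ gives a subgroup $G_V$, and each component $B$ of $\partial V$ gives a subgroup $P_B\cong\mathbb Z^2$ of $G_V$. Write $B^*$ for the other side of the same torus. There are elements $s_B=s_{B^*}^{-1}$, trivial along a maximal tree, with $s_B^{-1}P_Bs_B=P_{B^*}$.

When a piece $V$ is understood we write $\Gamma=G_V$. Let $z$ generate its centre, so that $z=1$ if $V$ is hyperbolic. Then $\Gamma_0=\Gamma/\langle z\rangle$ is a torsion-free non-uniform lattice acting on $\mathbb H=\mathbb H^3$ or $\mathbb H^2$.

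**Lemma 4** *Let $Y_0$ be a $\Gamma_0$–set with geometrically finite stabilisers. For each $B\subset\partial V$ let $Z_B\subset Y_0$ be a finite union of $P_B$–orbits. Then there are finite sets $F_B\subset Z_B$ with the following property.*

*Let $Y$ be any $\Gamma$–set with $Y/\langle z\rangle=Y_0$, and let $Y_B$ be the preimage of $Z_B$. Let $\sim_B$ be a $P_B$–invariant equivalence relation on $Y_B$ under which no two distinct points lying over $F_B$ are equivalent. Then the $\Gamma$–invariant equivalence relation on $Y$ generated by all the $\sim_B$ restricts to $\sim_B$ on each $Y_B$.*

**Proof** Choose an invariant family of disjoint horoballs at the parabolic points, and let $O_B$ be the one with stabiliser $P_B$. For horoballs $O',O''$ different from $O$, put $O$ at height one in the upper half space model and let $d_O(O',O'')$ be the Euclidean distance between their centres. If the three are distinct, then
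$$d_O(O',O'')\,d_{O'}(O,O'')\le1.\tag{1}$$
Indeed, the inversion exchanging $O$ and $O'$ shows that this product is the Euclidean diameter of $O'$.

Call $uO_B$ *marked for* $y\in Y$ if $yu\in Y_B$. This depends only on the image of $y$ in $Y_0$. Let $x$ run through a finite set of representatives for the $P_B$–orbits in $Z_B$. Let $D<\Gamma_0$ be the stabiliser of $x$, and let $\xi$ be the centre of $O_B$. The horoballs marked for $x$ form finitely many $D$–orbits.

The point $\xi$ is not a conical limit point. By [6] it is therefore either an ordinary point or a cusped parabolic point of $D$. In both cases there is a $D_\xi$–cocompact subset of $\partial\mathbb H-\{\xi\}$ whose complement meets each $D$–orbit in at most one $D_\xi$–orbit. So there is a compact set $C\subset\partial\mathbb H-\{\xi\}$ such that, for each representative $x$, all the marked centres other than $\xi$ lie in $D_\xi C$. Let $F_B$ be the finite set of points $xq$, with $x$ a representative, $q\in P_B$ and $\operatorname{dist}(C,qC)\le2$.

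Suppose that $y\sim_By'$, and that $O',O''\neq O_B$ are marked for $y,y'$ respectively. Their centres lie in $pC$ and $p'C$ for some $p,p'\in P_B$ such that $yp$ and $y'p'$ lie over representatives. If $d_{O_B}(O',O'')\le2$, then the equivalent points $yp$ and $y'p$ both lie over $F_B$, so $y=y'$. Thus $d_{O_B}(O',O'')>2$ whenever $y\neq y'$.

For $O=uO_B$ write $y\sim_Oy'$ if $yu\sim_By'u$. These relations generate the equivalence relation in the statement. If the lemma fails, take a shortest chain
$$y_0\sim_{O_1}y_1\sim_{O_2}\cdots\sim_{O_k}y_k$$
whose endpoints lie in some $Y_B$ and are not $\sim_B$–equivalent. Put $O_0=O_{k+1}=O_B$. By minimality, consecutive points are distinct and so are consecutive horoballs. The previous paragraph gives $d_{O_j}(O_{j-1},O_{j+1})>2$ for $1\le j\le k$.

We show inductively that $O_j\ne O_0$ and $d_{O_j}(O_0,O_{j-1})<1$. This is clear for $j=1$. If it holds for $j\le k$, then $d_{O_j}(O_0,O_{j+1})>1$. So $O_{j+1}\ne O_0$, and (1) gives the inequality for $j+1$. In particular $O_{k+1}\ne O_0$, a contradiction. ∎

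Now fix an exponential $G$–set $\Omega$, a point $\omega\in\Omega$ and a finite list of elements of $G$. Choose a piece $V_0$ and a component $B_0$ of its boundary. Write each element of the list as a product $u_0s_{B_1}u_1\cdots s_{B_k}u_k$ following a closed path from $V_0$ in the graph of groups, and apply this product to $\omega$ one term at a time.

Put the points just before and after $s_{B_i}$ into sets $X_{B_i}$ and $X_{B_i^*}$, and the first and last points into $X_{B_0}$. Enlarge these finite sets so that $X_{B^*}=X_Bs_B$. Their elements are the *marked points*. We *record* the equations $xu_i=x'$ between marked points which arise along the way.

A *block* over $V$ is an orbit of the group generated by the $g^\alpha$, $g\in G_V$, which meets $X_B$ for some $B\subset\partial V$. An *end* over $B$ is an orbit of $P_B\otimes A$ which meets $X_B$. Each end $e$ over $B\subset\partial V$ lies in one block over $V$, and $s_B$ carries it to an end $e^*$ over $B^*$. Thus the blocks and the pairs $\{e,e^*\}$ are the vertices and edges of a finite graph.

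For hyperbolic $V$, a *fibre group* is a finitely generated free group $N$ which is the kernel of an epimorphism $\varphi\colon\Delta\to\mathbb Z$, where $\Delta$ is a normal subgroup of finite index in $\Gamma$. By tameness and the covering theorem [1, 9, 10], a finitely generated subgroup of $\Gamma$ which contains no fibre group is geometrically finite.

A block $v$ over a hyperbolic piece is *fibred* if some point $\omega_v\in v$ is fixed by a fibre group. In that case choose $\sigma\in\Delta$ with $\varphi(\sigma)=1$. Rules (E1) and (E3) give
$$(\omega_v\sigma^\alpha u)\,g^\beta=\omega_v\sigma^{\alpha+\beta\varphi(ugu^{-1})}u\qquad(u\in\Gamma,\ g\in\Delta).\tag{2}$$
Every exponent is congruent to an integer modulo $[\Gamma:\Delta]$, so it follows that $v$ consists of the points $\omega_v\sigma^\alpha u$.

Call a block *rigid* if it is fibred or lies over a product piece.

**Lemma 5** *To each end $e$ of a rigid block, lying over $B$ say, one can assign $t_e\in P_B$ so that the following holds. As $e$ runs through the ends of the block and $x$ runs through $e$, the ideal $\{\beta:xt_e^\beta=x\}$ is constant, and the pairs $(x,t_e)$ lie in one $\approx_\ell$–class for every $\ell$.*

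**Proof** Over a product piece take $t_e=z$, and use (E1) and link (b).

In a fibred block choose a marked point $x=\omega_v\sigma^\alpha u$ in each end. Since $N$ is free, $\varphi$ does not vanish on $u(P_B\cap\Delta)u^{-1}$. So we can choose $t_e\in P_B\cap\Delta$ with $\varphi(ut_eu^{-1})=m$, where $m>0$ is the same for all ends. By (2) the ideal at $x$ is $\{\beta:\omega_v\sigma^{m\beta}=\omega_v\}$. Links (a), (d) and (b) give
$$(x,t_e)\approx_\ell(\omega_v\sigma^\alpha,ut_eu^{-1})\approx_\ell(\omega_v\sigma^\alpha,\sigma^m)\approx_\ell(\omega_v,\sigma^m).$$
Moving $x$ within $e$ changes neither the ideal nor the class, by (E1) and (b). ∎

We next pass to a Noetherian ring. Use $s_B$ to identify $P_B$ with $P_{B^*}$ and $e$ with $e^*$. Let $E_e\subset P_B\otimes\mathbb Q$ be the image, under $\alpha\mapsto\alpha_\infty$, of the stabiliser in $P_B\otimes A$ of a point of $e$. Choose $R=A_S$ so large that the following hold.

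1. Marked points in the same end, or the same block, are joined there using exponents in $R$. The exponents $\alpha$ chosen in the proof of Lemma 5 lie in $R$.
2. Each $E_e$ is spanned by the image of the stabiliser in $P_B\otimes R$.
3. Whenever $t_e$ and $t_{e^*}$ have non-zero proportional images in $(P_B\otimes\mathbb Q)/E_e$, their ratio is a unit of $\mathbb Z[1/S]$.

From now on all exponents lie in $R$, and each block and end is replaced by the orbit of its marked points under these exponents. The finite graph is unchanged.

An end $e$ is now acted on simply transitively by a finitely generated $R$–module $W_e=W_{e^*}$, a quotient of $P_B\otimes R$. We write it additively. Since $R$ is a finite product of the rings $\mathbb Z[1/S]$ and $\mathbb Z_{(\ell)}$, every finitely generated $R$–module $W$ has $W/dW$ finite and $\bigcap_{d\ge1}dW=0$. If $\Lambda_e\subset W_e$ is a submodule of finite index, then $e/\Lambda_e$ is a finite transitive $P_B$–set.

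Consider a family of such submodules, one for each end of a block $v$. Call it *balanced* if $v$ is not rigid, or if all the $t_e$ have the same order in the groups $W_e/\Lambda_e$. A *realisation* of the family is a finite $\Gamma$–set $\Phi_v$ with $P_B$–equivariant injections
$$Q_B=\bigsqcup_{e\subset v\text{ over }B}e/\Lambda_e\longrightarrow\Phi_v\qquad(B\subset\partial V),$$
such that the images of the marked points satisfy the equations recorded in $v$.

Let $\Gamma^+=\Gamma$ if $V$ is hyperbolic, and $\Gamma^+=\Gamma_0\times z^R$ if $V$ is a product. This group acts on $v$. We shall need the following observation:

($*$) *A $\Gamma^+$–orbit in $v$ which is a finite union of $z^R$–orbits is all of $v$.*

Indeed, for $y$ in the orbit and $g\in\Gamma$ we have $yg^k=yz^\lambda$ for some $k\ge1$ and $\lambda\in R$. Writing $\alpha=j+k\beta$ with $j\in\mathbb Z$, rule (E2) gives $yg^\alpha=yz^{\lambda\beta}g^j$.

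**Lemma 6** *For each block $v$ there is an integer $d_v\ge1$ such that every balanced family with $\Lambda_e\subset d_vW_e$ has a realisation.*

**Proof** Suppose first that $v$ is fibred. An expression $y=\omega_v\sigma^\alpha u$ gives an epimorphism $\psi_y(g)=\varphi(ugu^{-1})$ from $\Delta$ to $\mathbb Z$ whose kernel fixes $y$. If two expressions for one point give epimorphisms which differ by more than a sign, their kernels generate a subgroup of finite index. Then $v$ is finite by ($*$), and we take $d_v$ with all $d_vW_e=0$, and $\Phi_v=v$.

Otherwise $\psi_y$ is well defined up to sign. For $k\ge1$, formula (2) gives
$$[y]_k:=\{yg^\beta: g\in\Delta,\ \beta\psi_y(g)\in kR\}=\{\omega_v\sigma^{\alpha+k\lambda}u:\lambda\in R\}.$$
The first description shows that this set depends only on $y$. The second shows that these sets form a $\Gamma$–invariant partition of $v$. There are finitely many of them, because $u$ can be taken from a transversal of $\Delta$.

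The kernel of $\psi_y$ on $P_B\cap\Delta$, together with $t_e$, generates a subgroup of finite index in $P_B$ for $y\in e$. So $Rt_e$ has finite index in $W_e$. Choose $d_v$ with $d_vW_e\subset Rt_e$ for all $e$. A balanced family as in the statement then has $\Lambda_e=nRt_e$, where $n$ is the common order. By (2) we have $\psi_y(t_e)=\pm m$ for every $y\in e$, so $[y]_{mn}$ is the $\Lambda_e$–orbit of $y$. The set of all classes $[y]_{mn}$ is therefore a realisation.

Now suppose that $v$ is not fibred. Put $P_B^+=P_Bz^R<\Gamma^+$. Let $Y^+$ be the $\Gamma^+$–set generated by the sets $X_B\cap v$, subject to the recorded equations and to all equations $xp=x'$, with $x,x'\in X_B\cap v$ and $p\in P^+_B$, which hold in $\Omega$. The natural map $Y^+\to v$ is injective on $(X_B\cap v)P_B^+$.

Let $Y_0=Y^+/z^R$. This is a finitely presented $\Gamma_0$–set, since subgroups of $P_B/\langle z\rangle$ are finitely generated. Its stabilisers are geometrically finite: in the product case they are finitely generated Fuchsian groups, and in the hyperbolic case they contain no fibre group.

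Let $Z_B\subset Y_0$ be the image of $(X_B\cap v)P_B^+$. It embeds in $\bigsqcup_e e/Rz$. Take the sets $F_B$ given by Lemma 4, and choose $d_v$ so that each $F_B$ injects into $\bigsqcup_e e/(Rz+d_vW_e)$.

Given a balanced family with $\Lambda_e\subset d_vW_e$, let $n$ be the common order of $z$ in the groups $W_e/\Lambda_e$. Put $Y=Y^+/z^{nR}$. Then $Y/\langle z\rangle=Y_0$, so $Y$ is a finitely presented $\Gamma$–set. The set $Y_B$ maps onto $Q_B$; let $\sim_B$ be the relation of having the same image.

Two equivalent points over $F_B$ have the same image in $Y_0$, by the choice of $d_v$. So they differ by some $z^k$. Equivalence then gives $n\mid k$, and the points are equal. By Lemma 4, each $Q_B$ embeds in the quotient of $Y$ by the invariant relation which the $\sim_B$ generate. This quotient is finitely presented, since each $\sim_B$ is generated over $P_B$ by finitely many pairs. As $\Gamma$ is LERF, the finite sets $Q_B$ still embed in some finite quotient $\Phi_v$. ∎

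## 5 The closure of a subgroup

We keep the notation of Section 4. The next lemma is the only place where (E4) is needed.

**Lemma 7** *For every $d\ge1$ there are finite index submodules $\Lambda_e=\Lambda_{e^*}\subset dW_e$ which are balanced at every block.*

**Proof** Fix a prime $\ell$ dividing $d$, and put $W_{e,\ell}=W_e\otimes_R\mathbb Z_\ell$. Choose $\kappa\ge\nu_\ell(d)$ so that every $\ell^\kappa W_{e,\ell}$ is torsion-free. By Lemma 5 and the flatness of $\mathbb Z_\ell$ over $R$, the order of $t_e$ in $W_{e,\ell}$ is the same for all ends of a rigid block. Call the block *live* if this order is infinite.

Call an edge $\{e,e^*\}$ *tight* if both its blocks are live and $t_e,t_{e^*}$ are linearly dependent in $W_{e,\ell}\otimes\mathbb Q_\ell$. The module $W_{e,\ell}$ is obtained by extension of scalars from a module over a subring of $\mathbb Q$. So for a tight edge there are non-zero integers with $j_et_e=j_{e^*}t_{e^*}$ in $W_{e,\ell}$.

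We claim that there are integers $k_v$, one for each live block, such that
$$k_v-\nu_\ell(j_e)=k_w-\nu_\ell(j_{e^*})\tag{3}$$
for every tight edge with $e\subset v$ and $e^*\subset w$.

If $\ell\notin S$, then conditions 2 and 3 on $R$ give $\nu_\ell(j_e)=\nu_\ell(j_{e^*})$, and we take the $k_v$ all equal.

If $\ell\in S$, then $\varepsilon_\ell W_e$ embeds in $W_{e,\ell}$, so links (c) and (a) join $(x,t_e^{j_e})$ to $(xs_B,t_{e^*}^{j_{e^*}})$ for $x\in e$. Consider a closed path of tight edges, leaving successive blocks through the ends $e_1,\dots,e_r$. Taking powers of these links and using Lemma 5 in each block, we get
$$(x,t_{e_1}^{\,j})\approx_\ell(x,t_{e_1}^{\,j'}),\qquad j=\prod_i j_{e_i},\quad j'=\prod_i j_{e_i^*}.$$
If $\nu_\ell(j)\ne\nu_\ell(j')$, then (E4) makes $t_{e_1}$ a torsion element of $W_{e_1,\ell}$, although its block is live. So the differences prescribed by (3) sum to zero around every closed path, and the claim follows.

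Add a constant to all the $k_v$ so that they exceed $\kappa$ and every $\nu_\ell(j_e)$. For an edge with $e\subset v$ and $e^*\subset w$, take the element $\ell^{k_v}t_e$ if $v$ is live, and $\ell^{k_w}t_{e^*}$ if $w$ is live. If the edge is tight these generate the same submodule, by (3), and we keep only one. Extend by elements of $\ell^\kappa W_{e,\ell}$ to a basis of $W_{e,\ell}\otimes\mathbb Q_\ell$, and let $\Lambda_{e,\ell}$ be the $\mathbb Z_\ell$–span.

This submodule has finite index and lies in $\ell^\kappa W_{e,\ell}$. Modulo it, $t_e$ has order $\ell^{k_v}$ if $v$ is live. If $v$ is rigid but not live, the order of $t_e$ is unchanged, since $\Lambda_{e,\ell}$ is torsion-free. Finally let $\Lambda_e$ be the kernel of the surjection $W_e\to\bigoplus_{\ell\mid d}W_{e,\ell}/\Lambda_{e,\ell}$. ∎

Suppose we have such a family together with a realisation $\Phi_v$ at each block. Each $\Phi_v$ defines a finite cover of a piece, whose boundary tori over $B$ correspond to the $P_B$–orbits in $\Phi_v$. Glue the torus $e/\Lambda_e$ to the torus $e^*/\Lambda_{e^*}$ by the isomorphism which $s_B$ induces. Let $M'$ be the component containing the image of $\omega\in X_{B_0}$. Because the recorded equations hold, the loop representing an element $g$ of our list lifts to a path in $M'$ from the image of $\omega$ to the image of $\omega g$. In particular $M'$ contains the images of all the marked points.

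The map $M'\to M$ is a *finite semi-cover*: it is a local embedding of a compact 3–manifold, and each boundary component covers a JSJ torus. Liu proved that every connected finite semi-cover of $M$ lifts to an embedding in a finite cover of $M$ [14, Lemma 6.2]; see also [24, Section 2.2].

**Theorem 1** *Let $H$ be a finitely generated subgroup of a finitely generated 3–manifold group $G$. An element $g$ lies in $\overline H$ if and only if, in every exponential $G$–set, each point fixed by $H$ is fixed by $g$.*

**Proof** Lemma 2 gives the "if" direction. We must show that the rules suffice for $G$.

Take a compact core, pass to an orientable cover, double along the boundary and take the prime decomposition. This shows that a finite index subgroup of $G$ is a retract of a free product of finitely many groups, each cyclic or the group of a closed orientable irreducible 3–manifold. By Lemma 3 we may assume that $G=\pi_1(M)$ with $M$ as in Section 4.

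Suppose that $H$ fixes $\omega\in\Omega$ and $g$ does not. Take as our list the generators of $H$ together with $g$. Let $d$ be a multiple of all the $d_v$ such that $\omega$ and $\omega g$ have distinct images in the disjoint union of the sets $e/dW_e$ over $B_0$.

Lemmas 7 and 6 provide a finite semi-cover $M'$ in which the generators of $H$ lift to loops and $g$ lifts to a path which is not closed. Embed $M'$ in a finite cover of $M$. The corresponding subgroup contains $H$ and omits $g$, so $g\notin\overline H$. ∎

**Theorem 2** *There is an algorithm which takes a finite presentation of a 3–manifold group $G$, finitely many words generating a subgroup $H$, and a word $g$, and decides whether $g\in\overline H$. In particular one can decide whether $H$ is engulfed.*

**Proof** Take a function symbol $w^\alpha$ for each word $w$ and each $\alpha\in A$. In a finitely presented group one can enumerate the equalities between words. Hence one can enumerate the commuting pairs, the elements of a finitely generated subgroup, and the elements which normalise it.

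So the definition of an exponential $G$–set is a recursively enumerable list of first order sentences; for (E4) there is one sentence for each finite chain of links. By Theorem 1 and Gödel's completeness theorem, $g\in\overline H$ exactly when these sentences prove that every point fixed by the generators of $H$ is fixed by $g$.

Search for such a proof. At the same time search for a finite $G$–set with a point fixed by $H$ and moved by $g$. Exactly one search ends. To decide engulfing, apply this to each generator of $G$. ∎

**Corollary** *Given a simplicial map $f$ from a finite connected complex to a triangulated compact 3–manifold, one can decide whether $f$ factors through a proper connected finite cover. One can also decide whether $f$ lifts to an embedding in some finite cover.*

**Proof** The first question asks whether the image $H$ of $f_*$ is engulfed. For the second, a lift is an embedding when it is injective on vertices. Join the base vertex to each vertex by a path. Two vertices with the same image under $f$ then give a loop $g$, and some finite cover separates them exactly when $g\notin\overline H$. If this holds for every such pair, a common cover separates them all. ∎

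## 6 The condition of Shalen

A subgroup $H$ lies in infinitely many finite index subgroups exactly when $\overline H$ has infinite index. In Lemma 1 this was caused by an affine action on the line. We now show that in closed aspherical manifolds there is no other cause.

**Lemma 8** *Let $M$ be as in Section 4, with all its JSJ tori non-separating. Let $H<G=\pi_1(M)$ be finitely generated, with $\overline H$ of infinite index. Then some finite index subgroup $K\supset H$ acts on $\mathbb Q$ by affine maps so that $H$ fixes a point and some element acts as a non-trivial translation.*

**Proof** Suppose that $H$ lifts to a connected finite semi-cover $M'$ with a boundary torus $T$. Embed $M'$ in a finite cover of $M$. There $T$ is non-separating, because it covers a non-separating torus. Intersection number with $T$ is a non-zero homomorphism to $\mathbb Z$ which kills $H$, and this gives an action by translations. So we may assume that every connected finite semi-cover to which $H$ lifts is closed.

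Let $\Omega$ be the product of the sets $K\backslash G$ over all finite index subgroups $K\supset H$. It is exponential, and its base point $\omega$ has stabiliser $\overline H$. Apply the constructions of Section 4 to the generators of $H$.

We first show that $Y_0$ is finite for each block which is not fibred. A geometrically finite subgroup of infinite index in $\Gamma_0$ has non-empty domain of discontinuity, and each $\Gamma_0$–orbit of parabolic points is dense. So an infinite $Y_0$ has infinitely many $P_B$–orbits. In the proof of Lemma 6 we could then add one more orbit to $Z_B$, taking $\sim_B$ to be equality over it. By Lemma 4 and LERF, a point over this orbit could be kept outside $Q_B$ in $\Phi_v$. With Lemma 7 this would give a semi-cover $M'$ with boundary.

By ($*$), each block which is not fibred is therefore a single $\Gamma^+$–orbit consisting of finitely many $z^R$–orbits. Apply Lemma 7 with $d$ a multiple of the $d_v$ such that $dW_e\subset Rz$ at all such blocks. Every block is now partitioned into finitely many *lines*, which $\Gamma$ permutes transitively:

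- over a product piece they are the $z^{nR}$–orbits;
- in a fibred block with $\pm\psi_y$ well defined they are the classes $[y]_{mn}$;
- in the remaining blocks, which are finite, they are single points.

The lines in an end $e$ are its $\Lambda_e$–orbits. Each line is an affine space over a cyclic $R$–module. In the first two cases the translations are $y\mapsto yz^{n\lambda}$ and $\omega_v\sigma^\alpha u\mapsto\omega_v\sigma^{\alpha+mn\lambda}u$ respectively. This affine structure is preserved by $\Gamma$, and inside an end it is the one given by $\Lambda_e$.

Use the sets of lines as the realisations $\Phi_v$. The resulting $M'$ is closed. So for each $B\subset\partial V$, the union $\Omega_V$ of the blocks over $V$ is also the union of the ends over $B$. Hence $s_B$ carries $\Omega_V$ to the corresponding set for the adjacent piece, taking lines affinely to lines. Since $s_B=1$ along a maximal tree, all the $\Omega_V$ coincide, together with their lines. Thus $G$ permutes these finitely many lines by affine maps.

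Let $K$ be the stabiliser of the line through $\omega$. It has finite index and contains $H$. The line is infinite because $\omega G$ is infinite. Identify it with a quotient ring $R/I$ by $\lambda\mapsto\omega t_e^{n\lambda}$, where $e$ is the end over $B_0$ containing $\omega$. Then $K$ acts by maps $\lambda\mapsto\alpha\lambda+\beta$ with $\alpha$ a unit, $H$ fixes $0$, and $t_e^n$ adds $1$. As $R/I$ is infinite, $I$ vanishes in one of the factors of $R$. That factor gives a ring homomorphism $R/I\to\mathbb Q$, and with it the required action. ∎

**Theorem 3** *Let $G$ be the fundamental group of a closed aspherical 3–manifold and let $H<G$ be finitely generated. Then $H$ lies in infinitely many finite index subgroups if and only if some finite index subgroup $K<G$ acts on $\mathbb R$ by affine maps so that $H\cap K$ fixes a point and some element of $K$ is a non-trivial translation.*

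**Proof** Given such an action, normalise it so that the fixed point is $0$ and the translation adds $1$. The coefficients generate a finitely generated subring of $\mathbb R$, which maps onto finite fields of arbitrarily large characteristic $p$. The group $K$ acts on each such field, with $H\cap K$ fixing $0$ and with the orbit of $0$ having at least $p$ points. So $\overline{H\cap K}$ has infinite index, and hence so does $\overline H$.

Conversely, suppose that $\overline H$ has infinite index. We may pass to any finite cover, replacing $H$ by its intersection with the corresponding subgroup. If the manifold is not geometric, it has a finite cover as in Section 4. The JSJ tori become non-separating in a further cover, by the separability of their groups [16]. Lemma 8 then applies.

If the manifold is geometric, then $H=\overline H$, and after passing to a finite cover there are three cases.

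Suppose it is hyperbolic. If $H$ is virtually a fibre subgroup we use the fibration. Otherwise $H$ is quasiconvex, and Klein combination gives a quasiconvex subgroup $H*\langle u\rangle$. This is a retract of a finite index subgroup [2, 13], which therefore maps onto $\mathbb Z$ killing $H$.

Suppose it is a circle bundle over an orientable surface $\Sigma$, with central fibre $z$. If the image of $H$ in $\pi_1(\Sigma)$ has infinite index, we argue in $\pi_1(\Sigma)$ as before, or by linear algebra when $\Sigma$ is a torus. Otherwise $H\times\langle z\rangle$ has finite index in $G$, and we project to the second factor.

Finally suppose that $G=\mathbb Z^2\rtimes\mathbb Z$ with Anosov monodromy. If $H<\mathbb Z^2$ we project to $\mathbb Z$. Otherwise $H\cap\mathbb Z^2$ is trivial, since no non-trivial power of the monodromy has a rational eigenvector, and so $H$ is cyclic. An eigencoordinate gives an affine action of $G$ on $\mathbb R$ in which $\mathbb Z^2$ acts by translations and the generator of $H$ has a fixed point. ∎

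**Corollary** *For $G$ and $H$ as in Theorem 3, one can decide whether $H$ lies in infinitely many finite index subgroups, and list them all if it does not.*

**Proof** Run through the finite index subgroups $K\supset H$, using Theorem 2 to test whether $K\subset\overline H$. At the same time run through all finite index subgroups $K$ and elements $k\in K$, and test whether there is an affine action in which $H\cap K$ fixes $0$ and $k$ adds $1$. This is a finite system of real polynomial conditions, so Tarski's algorithm applies. By Theorem 3 exactly one search ends. If it is the first, then $K=\overline H$, and we list the subgroups containing $K$. ∎

**Remark** The algorithm of Theorem 2 computes no JSJ decomposition and no hyperbolic structure. It can be run on any finite presentation, and any answer it gives is correct. The topology of 3–manifolds is used only to prove that it halts. The proof gives no explicit bound on the running time.
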